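# Global regularity and uniqueness for the three-dimensional bulk–surface Cahn–Hilliard system with variable mobilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf and Stange proved uniqueness for the convective bulk–surface Cahn–Hilliard system when the mobilities are constant. For variable mobilities, global large-data results have since been obtained in two dimensions. We treat three dimensions. Suppose that the ratio of the largest to the smallest value of the bulk mobility is less than $31+8\sqrt{15}\approx 61.98$. We show that every weak solution regularizes instantly, and that weak solutions with initial data in $H^s$, $s>3/2$, are globally unique. The data may be arbitrarily large, the contrast of the surface mobility is unrestricted, and singular potentials are allowed. The results are new even for the classical Cahn–Hilliard equation with Neumann conditions. The main tool is a monotonicity formula.

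## 1. Introduction and results

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth connected boundary $\Gamma$. Let $T>0$, $K,L\in[0,\infty]$ and $\alpha,\beta\in\mathbb R$. We study the system of [KS1]:

$$
\begin{aligned}
&\partial_t\phi+\operatorname{div}(\phi v_\Omega)=\operatorname{div}(m_\Omega(\phi)\nabla\mu),\qquad \mu=-\Delta\phi+F'(\phi)&&\text{in }\Omega,\\
&\partial_t\psi+\operatorname{div}_\Gamma(\psi v_\Gamma)=\operatorname{div}_\Gamma(m_\Gamma(\psi)\nabla_\Gamma\theta)-\beta m_\Omega(\phi)\partial_{\mathbf n}\mu&&\text{on }\Gamma,\\
&\theta=-\Delta_\Gamma\psi+G'(\psi)+\alpha\partial_{\mathbf n}\phi&&\text{on }\Gamma,\\
&K\partial_{\mathbf n}\phi=\alpha\psi-\phi,\qquad Lm_\Omega(\phi)\partial_{\mathbf n}\mu=\beta\theta-\mu&&\text{on }\Gamma.
\end{aligned}\tag{1.1}
$$

The value $K=\infty$ or $L=\infty$ stands for a homogeneous Neumann condition. For $K=L=\infty$ the system decouples, and its bulk part is the classical Neumann problem.

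### 1.1 Previous results

**Constant mobilities.** Knopf and Stange proved existence of weak solutions for non-degenerate mobilities [KS1, Theorem 3.2], and uniqueness for constant ones [KS1, Theorem 3.5]. Singular potentials, strong solutions and Leray velocity fields are treated in [KS2, GKS]. Uniqueness and strong solutions again require constant mobilities there.

**Variable mobilities in two dimensions.** Conti, Galimberti, Gatti and Giorgini [CGGG] proved uniqueness and propagation of regularity for the Neumann problem, improving on Barrett and Blowey [BB]. Stange extended this to the bulk–surface system, with uniqueness for $K>0$ and $C^2$ mobilities [S1]. Convection is treated in [S2].

**Variable mobilities in three dimensions.** For the Neumann problem, [BB] gives uniqueness in a class of regular solutions whose global existence was not established; see the discussion in [Sch]. The best result I know of is due to Conti, Gatti, Giorgini and Schimperna [CGGS]. It gives strong solutions locally in time, and globally for data close to an energy minimizer. Global uniqueness is known for modified equations, with viscosity [Sch] or with a relaxation term $\varepsilon\partial_t\mu$ [CGGGR].

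The difficulty in three dimensions comes from scaling. The principal part of the bulk equation is invariant under $\phi\mapsto\phi(\lambda x,\lambda^4t)$. The invariant norms are $\dot H^{3/2}$ for $\phi$ and $L^{8/3}_tL^2_x$ for $\nabla\mu$, while the energy controls only $H^1$ and $L^2_tL^2_x$.

### 1.2 Setting

We write pairs as $z=(z_\Omega,z_\Gamma)$, and set $u=(\phi,\psi)$, $w=(\mu,\theta)$, $v=(v_\Omega,v_\Gamma)$. Let $\mathcal L^p=L^p(\Omega)\times L^p(\Gamma)$, and define $\mathcal W^{k,p}$ and $\mathcal H^s$ likewise. The norms of $\mathcal L^p$ and $\mathcal W^{k,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$. The $\mathcal L^2$ product is $(\cdot,\cdot)$, and $\mathcal C=C(\overline\Omega)\times C(\Gamma)$.

For $J\in[0,\infty]$ and $\sigma\in\mathbb R$, put $\mathcal H^1_{J,\sigma}=\mathcal H^1$ if $J>0$, and $\mathcal H^1_{0,\sigma}=\{z\in\mathcal H^1:z_\Omega|_\Gamma=\sigma z_\Gamma\}$. Let $\chi(J)=1/J$ for $0<J<\infty$, and $\chi(J)=0$ otherwise. For a pair of coefficients $c$, define

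$$
B^c_{J,\sigma}(z,\eta)=\int_\Omega c_\Omega\nabla z_\Omega\cdot\nabla\eta_\Omega+\int_\Gamma c_\Gamma\nabla_\Gamma z_\Gamma\cdot\nabla_\Gamma\eta_\Gamma+\chi(J)\int_\Gamma(\sigma z_\Gamma-z_\Omega)(\sigma\eta_\Gamma-\eta_\Omega).
$$

Set

$$
V=\mathcal H^1_{K,\alpha},\qquad W=\mathcal H^1_{L,\beta},\qquad a=B^{(1,1)}_{K,\alpha},\qquad b_u=B^{(m_\Omega(\phi),m_\Gamma(\psi))}_{L,\beta}.
$$

We embed $\mathcal L^2$ in $W'$ and write $\|\cdot\|_*$ for the norm of $W'$. The kernel $N$ of $b_u$ in $W$ is $\mathbb R(\beta,1)$ if $L<\infty$, and $\mathbb R^2$ if $L=\infty$. By compactness, $b_u$ is coercive on $W\cap N^\perp$, where $\perp$ refers to $\mathcal L^2$. Let $W_0'\subset W'$ be the annihilator of $N$.

The following hypotheses hold throughout.

**(H1)** $F=F_1+F_2$ and $G=G_1+G_2$. The functions $F_1,G_1:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$. The derivatives $F_2',G_2'$ are Lipschitz. If $K<\infty$, then $\alpha D(\partial G_1)\subset D(\partial F_1)$ and, for some $p_0\ge1$,

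$$
|\partial F_1^\circ(\alpha r)|\le C\big(1+|r|^{p_0}+|\partial G_1^\circ(r)|\big)\qquad\text{for }r\in D(\partial G_1).
$$

Here $^\circ$ denotes the element of least modulus. This condition is weaker than the domination condition of [KS2], and it is automatic if $F$ has polynomial growth.

**(H2)** $m_\Omega,m_\Gamma:\mathbb R\to\mathbb R$ are continuous, bounded and uniformly positive.

**(H3)** The datum $u_0=(\phi_0,\psi_0)\in V$ has finite energy, where

$$
E(u)=\tfrac12a(u,u)+\int_\Omega F(\phi)+\int_\Gamma G(\psi).
$$

Moreover, there is $\bar u\in V$ with $\bar u-u_0\perp N$ whose components take values in compact subsets of the interiors of $\{F<\infty\}$ and $\{G<\infty\}$, respectively.

**(H4)** $v\in L^q(0,T;\mathcal L^3)$ for some $q\in(8/3,\infty)$, and $v_\Gamma$ is tangential.

Leray fields, $v\in L^\infty(0,T;\mathcal L^2)\cap L^2(0,T;\mathcal H^1)$, have this integrability with $q=4$.

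Write $P(u)=\int_\Omega F_1(\phi)+\int_\Gamma G_1(\psi)$ and $\pi(u)=(F_2'(\phi),G_2'(\psi))$.

**Definition.** A *weak solution* is a pair $(u,w)$ with

$$
u\in L^\infty(0,T;V)\cap H^1(0,T;W'),\quad w\in L^2(0,T;W),\quad E(u)\in L^\infty(0,T),\quad u(0)=u_0,
$$

such that for a.e. $t$, all $\zeta\in W$ and all $\eta\in V$,

$$
\langle u',\zeta\rangle+b_u(w,\zeta)=\langle f,\zeta\rangle:=\int_\Omega\phi\, v_\Omega\cdot\nabla\zeta_\Omega+\int_\Gamma\psi\, v_\Gamma\cdot\nabla_\Gamma\zeta_\Gamma,\tag{1.2}
$$

$$
a(u,\eta-u)+P(\eta)-P(u)\ge(w-\pi(u),\eta-u).\tag{1.3}
$$

By convexity of $F_1$ and $G_1$, weak solutions in the sense of [KS1, KS2] satisfy this definition. We always use the representative of $u$ that is weakly continuous in $V$. By (1.2), $u(t)-u_0\perp N$.

**Definition.** The datum $u_0$ is *subcritical* if:

1. $u_0\in\mathcal H^s$ for some $s>3/2$, and $u_0$ satisfies the boundary condition involving $K$ in (1.1);
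2. $F_1$ is $\frac34$-Hölder continuous on an interval containing $0$ and the range of $\phi_0$, and likewise for $G_1$ and $\psi_0$.

Given condition 1 and (H3), condition 2 is automatic for finite-valued, logarithmic and double-obstacle potentials. Thus $u_0$ may touch the pure phases.

### 1.3 Main results

Define the *contrast* of the bulk mobility by

$$
\kappa=\frac{\sup\{m_\Omega(r):F(r)<\infty\}}{\inf\{m_\Omega(r):F(r)<\infty\}}.
$$

In Theorems 1–3 we assume (H1)–(H4) and

$$
\kappa<31+8\sqrt{15}.\tag{1.4}
$$

**Theorem 1 (regularity).** *There is $\delta>0$ such that every weak solution satisfies, for every $\tau\in(0,T)$,*

$$
u\in C^\delta([\tau,T];\mathcal C)\cap L^q(\tau,T;\mathcal W^{2,6}),\qquad w\in L^q(\tau,T;\mathcal H^1).
$$

*If $u_0$ is subcritical, the same holds for $\tau=0$, with a possibly smaller $\delta$ and with $q$ replaced by some $q_0\in(8/3,q]$.*

**Theorem 2 (strong solutions).** *Suppose that the mobilities are locally Lipschitz and $v\in W^{1,1}(0,T;\mathcal L^2)$. Then every weak solution satisfies, for every $\tau\in(0,T)$,*

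$$
u\in L^\infty(\tau,T;\mathcal W^{2,6}),\quad u'\in L^\infty(\tau,T;W')\cap L^2(\tau,T;\mathcal H^1),\quad w\in L^\infty(\tau,T;\mathcal H^1).
$$

*If $u_0$ is subcritical, then also $u'\in L^{8/7}(0,T;\mathcal H^1)$.*

**Theorem 3 (uniqueness and stability).** *Let $(u_i,w_i)$, $i=1,2$, be weak solutions with velocities $v_i$ and with $u_1(0)-u_2(0)\perp N$. Assume one of the following:*

- **(a)** *$L\in(0,\infty]$, and the mobilities belong to $C^{1,1}_{\rm loc}$;*
- **(b)** *$L\in[0,\infty]$, the mobilities are locally Lipschitz, and $v_1\in W^{1,1}(0,T;\mathcal L^2)$.*

*Let $\tau\in(0,T)$, or let $\tau=0$ and both initial data be subcritical. Then*

$$
\sup_{[\tau,T]}\|u_1-u_2\|_*^2+\int_\tau^T\|u_1-u_2\|_{1,2}^2\le C\Big(\|u_1(\tau)-u_2(\tau)\|_*^2+\|v_1-v_2\|^2_{L^1(\tau,T;\mathcal L^2)}\Big).\tag{1.5}
$$

In particular, a subcritical datum determines $u$ among *all* weak solutions. Equation (1.2) then determines $w$ modulo $N$. For arbitrary finite-energy data, weak solutions cannot branch at a positive time.

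The proofs do not use an existence theorem. To deduce well-posedness, we quote the following special case of [KS1, Theorem 3.2] and of the existence theorem in [KS2].

> Let $F=G$ be the quartic, logarithmic or double-obstacle potential. Assume (H2) and $\alpha\beta|\Omega|+|\Gamma|\neq0$. Let $u_0\in V$ have finite energy, and let both components of $v\in L^2(0,T;\mathcal L^3)$ be divergence free and tangential to $\Gamma$. In the two singular cases, assume also that $|\alpha|\le1$ and that both components of the orthogonal projection of $u_0$ onto $N$ lie in $(-1,1)$. Then a weak solution exists on $[0,T]$.

Hypotheses (H1) and (H3) hold in this setting. For $\bar u$, take the projection of $u_0$ onto $N$. If $K=0$, modify its bulk component in a thin boundary layer and adjust the interior constant to preserve the integral.

**Corollary 4.** *In this setting, assume (H4), (1.4), and (a) or (b). Then for every $u_0\in\mathcal H^s$, $s>3/2$, satisfying the boundary condition involving $K$, there is a weak solution on $[0,T]$, and its phase fields are unique.*

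For example, with a singular potential one may take $m_\Omega(r)=\epsilon+1-r^2$ on $[-1,1]$, for any $\epsilon\ge1/60$.

**Scope.** I do not prove uniqueness from time zero for data that are merely in $\mathcal H^1$, which is known for constant mobilities. I also do not know whether (1.4) is necessary. It is used only to prove that $\phi$ is continuous; see Remark 4.4.

**Method and credit.** The key new step is the monotonicity formula of Section 3 and the bootstrap built on it. Condition (1.4) is in the spirit of the Cordes and Koshelev conditions for elliptic and parabolic problems, and the formula resembles those of Weiss type. The solution-dependent dual norm in Section 6 comes from [BB, CGGG]. Section 2 consists of variants of known estimates (compare [KS2, GKS]), proved here in the form we need.

**Constants.** Constants $C$ may depend on the structural data, on $\bar u$, and on bounds for the norms in the definition of weak solution and in the assumptions on $v$. On $[\tau,T]$ they may also depend on $\tau$ and, if $\tau=0$, on the quantities in the definition of a subcritical datum.

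## 2. Preliminaries

We use the Gagliardo–Nirenberg inequalities

$$
\|z\|_{1,3}\le C\|z\|_{1,2}^{3/4}\|z\|_{2,6}^{1/4},\quad
\|z\|_{1,6}\le C\|z\|_{1,2}^{1/2}\|z\|_{2,6}^{1/2},\quad
\|z\|_{1,\infty}\le C\|z\|_\infty^{1/3}\|z\|_{2,6}^{2/3},\tag{2.1}
$$

and the compact trace estimate

$$
\|\partial_{\mathbf n}z_\Omega\|_{L^6(\Gamma)}\le\varepsilon\|z\|_{2,6}+C_\varepsilon\|z\|_{1,2}.\tag{2.2}
$$

We also need

$$
\|z\|_2^2\le C\|z\|_*\|z\|_{1,2}\qquad(z\in\mathcal H^1).\tag{2.3}
$$

This is immediate if $L>0$. If $L=0$, the bulk part follows from $\|z_\Omega\|_{H^{-1}(\Omega)}\le C\|z\|_*$ and $[H^1(\Omega),H^{-1}(\Omega)]_{1/2}=L^2(\Omega)$ [LM, Ch. 1, §12]. For the surface part, let $R$ be an extension operator that is bounded from $L^2(\Gamma)$ to $L^2(\Omega)$ and from $H^1(\Gamma)$ to $H^1(\Omega)$. Pairing $z$ with $(\beta Rz_\Gamma,z_\Gamma)\in W$ gives

$$
\|z_\Gamma\|_{L^2}^2\le C\|z\|_*\|z\|_{1,2}+C\|z_\Omega\|_{L^2}\|z_\Gamma\|_{L^2},
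$$

and (2.3) follows.

Fix a weak solution and put

$$
\mathcal E(t)=E(u(t)),\qquad k(t)=1+\|v(t)\|_3,\qquad g(t)=k(t)+\|w(t)\|_{1,2}.
$$

Then $k\in L^q(0,T)$ and $g\in L^2(0,T)$. For a.e. $t$ we have $f,u'\in W_0'$, with $\|f\|_*\le Ck$ and $\|u'\|_*\le Cg$.

By (1.3), the Lipschitz continuity of $\pi$, and (2.3), for a.e. $t$ and all $\eta\in V$,

$$
E(\eta)\ge\mathcal E(t)+(w(t),\eta-u(t))+\tfrac14\|\eta-u(t)\|_{1,2}^2-C\|\eta-u(t)\|_*^2.\tag{2.4}
$$

If $(u,w)$ and $(\tilde u,\tilde w)$ both satisfy (1.3), adding two such inequalities gives

$$
\tfrac12\|u-\tilde u\|_{1,2}^2\le(w-\tilde w,u-\tilde u)+C\|u-\tilde u\|_*^2.\tag{2.5}
$$

**Lemma 2.1.** *The function $\mathcal E$ is absolutely continuous on $[0,T]$, and almost everywhere*

$$
\mathcal E'=\langle u',w\rangle,\qquad \|w\|_{1,2}^2\le C\big(1+b_u(w,w)\big).
$$

*Proof.* Let $z=u(t+h)-u(t)$. By (2.4), for a.e. $t$,

$$
\langle z,w(t)\rangle-C\|z\|_*^2\le\mathcal E(t+h)-\mathcal E(t)\le\langle z,w(t+h)\rangle+C\|z\|_*^2.
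$$

Divide by $h$ and let $h\downarrow0$. This shows that $\mathcal E$ agrees a.e. with an absolutely continuous function $\tilde{\mathcal E}$ whose derivative is $\langle u',w\rangle$.

Weak lower semicontinuity gives $\mathcal E\le\tilde{\mathcal E}$ everywhere. Given $t_0$, choose $t_n\to t_0$ outside the exceptional null sets with $|t_n-t_0|\,\|w(t_n)\|_{1,2}^2\to0$. This is possible because $w\in L^2(0,T;W)$. Since $u\in C^{1/2}([0,T];W')$, inequality (2.4) at $t_n$ with $\eta=u(t_0)$ yields $\mathcal E(t_0)\ge\tilde{\mathcal E}(t_0)$.

For the second claim, split $w=w^N+w^\perp$ orthogonally, with $w^N\in N$. Then $\|w^\perp\|_{1,2}^2\le Cb_u(w,w)$. Since $V\cap\mathcal L^\infty$ is dense in $\mathcal L^2$, it contains a finite-dimensional subspace $Z$ that projects onto $N$.

By (H3), $E(\bar u+\eta)\le C$ for all $\eta$ in a small ball of $Z$. Hence (2.4) gives $(w,\bar u+\eta-u)\le C$. As $\bar u-u\perp N$, we get $(w^N,\eta)\le C+C\|w^\perp\|_2$ on that ball. This bounds $w^N$. ∎

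**Lemma 2.2.** *Let $c_\Omega,c_\Gamma$ lie between fixed positive constants and have Lipschitz constants at most $\lambda$, where $\lambda\ge1$. Suppose that $z\in\mathcal H^1_{J,\sigma}$ and $\rho\in\mathcal L^6$ satisfy $B^c_{J,\sigma}(z,\eta)=(\rho,\eta)$ for all $\eta\in\mathcal H^1_{J,\sigma}$. Then*

$$
\|z\|_{2,6}\le C\big(\|\rho\|_6+\lambda^2\|z\|_{1,2}\big).
$$

*Proof.* The equations are

$$
-c_\Omega\Delta z_\Omega=\rho_\Omega+\nabla c_\Omega\cdot\nabla z_\Omega,\qquad
-c_\Gamma\Delta_\Gamma z_\Gamma=\rho_\Gamma+\nabla_\Gamma c_\Gamma\cdot\nabla_\Gamma z_\Gamma-\sigma c_\Omega\partial_{\mathbf n}z_\Omega .
$$

We first show that $z\in\mathcal W^{2,6}$, using scalar elliptic regularity.

If $J>0$, the Neumann condition $c_\Omega\partial_{\mathbf n}z_\Omega=\chi(J)(\sigma z_\Gamma-z_\Omega)$ gives first $z\in\mathcal H^2$ and then $z\in\mathcal W^{2,6}$.

If $J=0$, start from $\partial_{\mathbf n}z_\Omega\in H^{-1/2}(\Gamma)$ and alternate between the surface equation and the Dirichlet problem. This gives, in turn, $z_\Gamma\in H^{3/2}$, $z_\Omega\in H^2$, $z_\Gamma\in W^{2,4}\subset W^{11/6,6}$, $z_\Omega\in W^{2,6}$ and $z_\Gamma\in W^{2,6}$.

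Put $M=\|\rho\|_6+\lambda\|z\|_{1,6}$. In both cases the scalar estimates give

$$
\|z_\Omega\|_{W^{2,6}}\le C\big(M+\|z_\Gamma\|_{W^{2,6}}\big),\qquad
\|z_\Gamma\|_{W^{2,6}}\le C\big(M+\|\partial_{\mathbf n}z_\Omega\|_{L^6(\Gamma)}\big).
$$

By (2.2), $\|z\|_{2,6}\le CM$. The second inequality in (2.1) and Young's inequality finish the proof. ∎

**Lemma 2.3.** *For a.e. $t$, $\|u(t)\|_{2,6}\le C(1+\|w(t)\|_{1,2})$.*

*Proof.* Fix $t$ and put $\rho=w-\pi(u)+u$. Then $M:=1+\|\rho\|_6\le C(1+\|w\|_{1,2})$. By (1.3), $u$ is the unique minimizer on $V$ of

$$
\eta\mapsto\tfrac12a(\eta,\eta)+\tfrac12\|\eta\|_2^2+P(\eta)-(\rho,\eta).
$$

Replace $F_1,G_1$ by their Moreau–Yosida approximations $F_\varepsilon,G_\varepsilon$. The new minimizers $u_\varepsilon=(\phi_\varepsilon,\psi_\varepsilon)$ satisfy $\|u_\varepsilon\|_{1,2}\le CM$, and they lie in $\mathcal W^{2,6}$ by Lemma 2.2. The functionals increase to the original one, so $u_\varepsilon\rightharpoonup u$ in $V$. By compact embedding, $\|\psi_\varepsilon\|_{L^{6p_0}(\Gamma)}\le C$ for small $\varepsilon$.

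Let $r_\varepsilon=(I+\varepsilon\partial G_1)^{-1}r$. Then $|r_\varepsilon|\le|r|$ and $G_\varepsilon'(r)=(r-r_\varepsilon)/\varepsilon\in\partial G_1(r_\varepsilon)$. The function $F_\varepsilon'$ is $\varepsilon^{-1}$-Lipschitz and satisfies $|F_\varepsilon'|\le|\partial F_1^\circ|$ on $D(\partial F_1)$. So for $K<\infty$, (H1) gives

$$
|F_\varepsilon'(\alpha r)|\le|\partial F_1^\circ(\alpha r_\varepsilon)|+|\alpha||G_\varepsilon'(r)|\le C\big(1+|r|^{p_0}+|G_\varepsilon'(r)|\big).\tag{2.6}
$$

Test the Euler–Lagrange equation with

$$
\eta=\big(F_\varepsilon'(\phi_\varepsilon)^5,\ \alpha^{-1}F_\varepsilon'(\alpha\psi_\varepsilon)^5\big)\in V,
$$

where the second component is replaced by $0$ if $\alpha=0$ or $K=\infty$. By monotonicity, $a(u_\varepsilon,\eta)\ge0$ and $(u_\varepsilon,\eta)\ge0$. Also $G_\varepsilon'(\psi_\varepsilon)\eta_\Gamma\ge0$.

Let $A_1=\|F_\varepsilon'(\phi_\varepsilon)\|_{L^6(\Omega)}$ and $A_2=\|F_\varepsilon'(\alpha\psi_\varepsilon)\|_{L^6(\Gamma)}$, with $A_2=0$ in the two exceptional cases. Using (2.6), we obtain $A_1^6+A_2^6\le CM(A_1^5+A_2^5)$. Hence $A_1\le CM$.

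Testing the surface equation with $G_\varepsilon'(\psi_\varepsilon)^5$ gives

$$
\|G_\varepsilon'(\psi_\varepsilon)\|_{L^6(\Gamma)}\le M+|\alpha|\,\|\partial_{\mathbf n}\phi_\varepsilon\|_{L^6(\Gamma)}.
$$

Lemma 2.2 and (2.2) now yield $\|u_\varepsilon\|_{2,6}\le CM$. Let $\varepsilon\to0$. ∎

## 3. The monotonicity formula

Say that an interval $I\subset[0,T]$ *has contrast at most* $\varkappa\ge1$ if there is a time-independent symmetric form $b$ on $W$ such that, as quadratic forms,

$$
\varkappa^{-1/2}b\le b_{u(t)}\le\varkappa^{1/2}b\qquad(t\in I).
$$

Put

$$
\omega(\varkappa)=\frac{2\sqrt\varkappa}{1+\varkappa}.
$$

Then $\omega(\varkappa)>1/4$ exactly when $\varkappa<31+8\sqrt{15}$.

On such an interval, identify $W_0'$ with the Hilbert space $(W/N,b)$ by the Riesz map. The duality pairing becomes the inner product of this space, whose norm we denote by $|\cdot|$. On $W_0'$ this norm is equivalent to $\|\cdot\|_*$. Lemma 2.1 gives $g^2\le C(k^2+|w|^2)$.

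Equation (1.2) reads $u'=f-A_tw$, where $A_t$ is self-adjoint with spectrum in $[\varkappa^{-1/2},\varkappa^{1/2}]$. Every $\lambda$ in that interval satisfies $2\lambda\ge\omega(\varkappa)(1+\lambda^2)$. This gives the Kantorovich-type inequality

$$
\langle A_tw,w\rangle\ge\tfrac12\omega(\varkappa)\big(|A_tw|^2+|w|^2\big).
$$

By Lemma 2.1 and Young's inequality, for every $\gamma\in(0,\omega(\varkappa))$,

$$
-\mathcal E'\ge\frac\gamma2\big(|u'|^2+|w|^2\big)-Ck^2\qquad\text{a.e. in }I.\tag{3.1}
$$

Here and in the next proposition, $C$ depends on $\gamma$ and $\varkappa$ but not on $I$.

**Proposition 3.1.** *Let $[t_1-\ell,t_1]$ have contrast at most $\varkappa$, and let $0<\gamma<\omega(\varkappa)$. For $0<h\le\ell$, define*

$$
\Phi(h)=\frac1{h^\gamma}\left(\mathcal E(t_1-h)-\mathcal E(t_1)-\frac{\gamma}{2h}\,|u(t_1-h)-u(t_1)|^2\right).
$$

*Then $\Phi'(h)\ge-Ch^{-\gamma}k(t_1-h)^2$ for a.e. $h$. If also $\gamma<1-2/q$, then*

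$$
\int_{t_1-h}^{t_1}g^2\le Ch^\gamma\Big(1+\ell^{-\gamma}\int_{t_1-\ell}^{t_1}g^2\Big)\qquad(0<h\le\ell).\tag{3.2}
$$

*Proof.* Put $U(h)=u(t_1-h)-u(t_1)$, $e(h)=\mathcal E(t_1-h)-\mathcal E(t_1)$ and $Q=U/h$. Evaluate $w$ and $k$ at $t_1-h$. Then

$$
e'=\langle U',w\rangle,\qquad \frac{|U(h)|^2}{h}\le\int_0^h|U'|^2\le C.
$$

Inequality (2.4) with $\eta=u(t_1)$ therefore gives $e/h\le\langle Q,w\rangle+C$. The function $\Phi$ is locally absolutely continuous on $(0,\ell]$, and

$$
\begin{aligned}
h^\gamma\Phi'&=e'-\gamma\frac eh-\gamma\langle Q,U'\rangle+\frac{\gamma(1+\gamma)}2|Q|^2\\
&\ge e'-\gamma\langle Q,w+U'\rangle+\frac{\gamma(1+\gamma)}2|Q|^2-C\\
&\ge e'-\frac{\gamma}{2(1+\gamma)}|w+U'|^2-C\\
&=\frac1{1+\gamma}\Big(e'-\frac\gamma2\big(|w|^2+|U'|^2\big)\Big)-C .
\end{aligned}
$$

The third line follows by minimizing over $Q$. By (3.1), the last line is at least $-Ck^2$.

If $\gamma<1-2/q$, Hölder's inequality gives $\int_0^\ell h^{-\gamma}k(t_1-h)^2\,dh\le C$. Hence

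$$
\Phi(h)\le\Phi(\ell)+C\le C\ell^{-\gamma}\int_{t_1-\ell}^{t_1}g^2+C.
$$

On the other hand, integrating (3.1) and using $|U|^2/h\le\int_0^h|U'|^2$ gives

$$
h^\gamma\Phi(h)\ge\frac\gamma2\int_{t_1-h}^{t_1}|w|^2-C\int_{t_1-h}^{t_1}k^2.
$$

Since $\int_{t_1-h}^{t_1}k^2\le Ch^{1-2/q}\le Ch^\gamma$, we obtain (3.2). ∎

## 4. Proof of Theorem 1

We need three lemmas. The first controls the initial layer.

**Lemma 4.1.** *If $u_0$ is subcritical, there is $\gamma_0\in(\frac14,1-\frac2q)$ such that $\int_0^tg^2\le Ct^{\gamma_0}$ for all $t\in[0,T]$.*

*Proof.* We may assume $s<2$, so that $r=2-s\in(0,\frac12)$. Then $\Delta\phi_0\in H^{-r}(\Omega)=H^r(\Omega)'$. Green's formula and the boundary condition give, for $z\in V$,

$$
|a(u_0,z)|=\big|\langle-\Delta\phi_0,z_\Omega\rangle+\langle-\Delta_\Gamma\psi_0+\alpha\partial_{\mathbf n}\phi_0,z_\Gamma\rangle\big|\le C\|z\|_{\mathcal H^r}.
$$

The function $F_1$ is monotone on each side of $0$. The Hölder assumption therefore gives $F_1(\phi_0)-F_1(x)\le C|\phi_0-x|^{3/4}$ for all $x\in\mathbb R$. The same holds for $G_1$.

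Take $z=u(t)-u_0$, which is bounded in $V$. By interpolation, (2.3) and Young's inequality,

$$
\begin{aligned}
\mathcal E(0)-\mathcal E(t)&\le C\|z\|_{\mathcal H^r}+C\|z\|_2^{3/4}-\tfrac12\|z\|_{1,2}^2\\
&\le C\|z\|_*^{\frac{1-r}2}\|z\|_{1,2}^{\frac{1+r}2}+C\|z\|_*^{3/8}\|z\|_{1,2}^{3/8}-\tfrac12\|z\|_{1,2}^2\le C\|z\|_*^\sigma,
\end{aligned}
$$

where $\sigma=\min\{\frac{2(1-r)}{3-r},\frac6{13}\}>\frac25$.

Let $D=\int_0^tg^2$, so that $\|z\|_*\le C(tD)^{1/2}$. Lemma 2.1 and (1.2) give

$$
D\le C(tD)^{\sigma/2}+Ct^{1-2/q}.
$$

Thus $D\le Ct^{\sigma/(2-\sigma)}+Ct^{1-2/q}$, and both exponents exceed $1/4$. ∎

The second lemma turns decay of the dissipation into continuity.

**Lemma 4.2.** *Let $0<\gamma<1$, and suppose that*

$$
\int_Ig^2\le C|I|^\gamma\qquad\text{for all intervals }I\subset[\tau,T].\tag{4.1}
$$

*Then $\psi\in C^{\gamma/4}([\tau,T];C(\Gamma))$. If $\gamma>1/4$, then also $\phi\in C^{\gamma/2-1/8}([\tau,T];C(\overline\Omega))$.*

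*Proof.* In each compact interval $I\subset[\tau,T]$, choose a time $t_I$ at which (2.4) and Lemma 2.3 hold and $g(t_I)^2\le2|I|^{-1}\int_Ig^2$. For every $t\in I$, (2.4) gives

$$
\tfrac14\|u(t)-u(t_I)\|_{1,2}^2\le|\mathcal E(t)-\mathcal E(t_I)|+Cg(t_I)\int_Ig+C\Big(\int_Ig\Big)^2\le C\int_Ig^2.
$$

Hence

$$
\|u(t)-u(t_I)\|_{1,2}\le C|I|^{\gamma/2},\qquad\|u(t_I)\|_{2,6}\le C|I|^{(\gamma-1)/2}.
$$

Fix $t\in I$ and choose nested intervals $I=I_0\supset I_1\supset\cdots$ containing $t$, with $|I_n|=2^{-n}|I|$. The inequality

$$
\|z\|_{L^\infty}\le C\|z\|_{H^1}^{1-\vartheta}\|z\|_{W^{2,6}}^{\vartheta}
$$

holds on $\Omega$ with $\vartheta=1/4$, and on $\Gamma$ with any $\vartheta\in(0,1)$. It bounds the sup norm of the corresponding component of $u(t_{I_{n+1}})-u(t_{I_n})$ by $C|I_n|^{(\gamma-\vartheta)/2}$.

These bounds are summable if $\vartheta<\gamma$, and $u(t_{I_n})\to u(t)$ in $V$. So that component of $u(t)-u(t_I)$ is continuous in space, with sup norm at most $C|I|^{(\gamma-\vartheta)/2}$. Take $\vartheta=\gamma/2$ on $\Gamma$ and $\vartheta=1/4$ in $\Omega$, and apply the bound at both endpoints of $I$. ∎

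The third lemma is a one-sided form of the self-improvement of $A_1$ weights; compare [BSW]. The proof uses F. Riesz's rising sun argument.

**Lemma 4.3.** *Let $p>1$ and $A\ge1$ satisfy $A^p<p/(p-1)$. Let $y\in L^1(t_0,t_1)$ and $\rho\in L^p(t_0,t_1)$ be nonnegative, with*

$$
\frac1h\int_t^{t+h}y\le Ay(t)+\rho(t)\qquad\text{for a.e. }t\text{ and all }h\in(0,t_1-t].
$$

*Suppose also that $\int_{t_0}^ty\le C_0(t-t_0)^\nu$ on $[t_0,t_1]$ for some $\nu\in(1-1/p,1)$. Then $y\in L^p(t_0,t_1)$, with a bound depending only on $p,A,\nu,C_0,\|y\|_{L^1}$ and $\|\rho\|_{L^p}$.*

*Proof.* For $\lambda>0$, put

$$
H(t)=\int_{t_0}^t(y-\lambda),\qquad Z(t)=\max_{[t,t_1]}H,\qquad O=\{Z>H\},\qquad d(\lambda)=Z(t_0).
$$

The function $Z$ is absolutely continuous and nonincreasing, and it is locally constant on $O$. Almost everywhere outside $O$ we have $y-\lambda=Z'\le0$. Integrating $(Z-H)'$ gives $\int_O(y-\lambda)=d(\lambda)$.

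At each point of $O$, some forward average of $y$ exceeds $\lambda$. Hence $Ay+\rho>\lambda$ a.e. on $O$, and

$$
\int_{\{y>\lambda\}}y\le\lambda\,|\{Ay+\rho>\lambda\}|+d(\lambda).
$$

Multiply by $\lambda^{p-2}$ and integrate over $(0,n)$. With $y_n=\min(y,n)$ we have $\min(Ay+\rho,n)\le Ay_n+\rho$, so

$$
\frac1{p-1}\int y_n^p\le\frac1p\int(Ay_n+\rho)^p+\int_0^\infty\lambda^{p-2}d(\lambda)\,d\lambda.
$$

The last integral is finite, because $d(\lambda)\le\min\{\|y\|_{L^1},C\lambda^{-\nu/(1-\nu)}\}$ and $\nu/(1-\nu)>p-1$. Since $A^p/p<1/(p-1)$, the terms containing $y_n$ can be absorbed. Let $n\to\infty$. ∎

**Proof of Theorem 1.** Either $\tau>0$, in which case we fix any $\gamma_0\in(\frac14,1-\frac2q)$, or $\tau=0$ and $\gamma_0$ is given by Lemma 4.1. We use the following consequence of Proposition 3.1.

> $(*)$ If all subintervals of $[\tau/2,T]$ of length at most $\ell_0>0$ have contrast at most $\varkappa$, then (4.1) holds for every $\gamma\in(0,\gamma_0]$ with $\gamma<\omega(\varkappa)$.

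To see this, let $t_1$ be the right endpoint of $I$ and apply (3.2) with $\ell=\min\{\ell_0,t_1-\tau/2\}$. Either $\ell$ is bounded below, or $\tau=0$ and $\ell=t_1$. In the latter case Lemma 4.1 bounds the bracket in (3.2). For intervals longer than $\ell_0$, (4.1) is trivial.

Each step below holds for every admissible $\tau$, so its conclusion may be used with $\tau/2$ in the next step.

*Step 1: $\psi$ is continuous.* By (H2), $[0,T]$ has some finite contrast. By $(*)$ and Lemma 4.2, $\psi$ is Hölder continuous on $[\tau,T]$ with values in $C(\Gamma)$.

*Step 2: $\phi$ is continuous.* Fix $\varkappa$ with $\kappa<\varkappa<31+8\sqrt{15}$. On a subinterval of $[\tau/2,T]$ with right endpoint $t_1$, take $b=B^c_{L,\beta}$ with

$$
c_\Omega=(\inf m_\Omega\cdot\sup m_\Omega)^{1/2},\qquad c_\Gamma=m_\Gamma(\psi(t_1)).
$$

The infimum and supremum are taken over $\{F<\infty\}$. By Step 1, $t\mapsto m_\Gamma(\psi(t))$ is uniformly continuous in the sup norm. So all sufficiently short subintervals have contrast at most $\varkappa$.

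As $\omega(\varkappa)>1/4$, $(*)$ gives (4.1) with some $\gamma>1/4$. Lemma 4.2 yields $u\in C^\delta([\tau,T];\mathcal C)$.

*Step 3: higher integrability.* Now take $b=b_{u(t_1)}$. By Step 2, sufficiently short intervals $[t_0,t_1]\subset[\tau/2,T]$ have contrast arbitrarily close to $1$. Hence (3.1) holds on them with $\gamma$ as close to $1$ as we wish.

For a.e. $t\in[t_0,t_1]$ and all $h\in(0,t_1-t]$, (3.1) and (2.4) give

$$
\begin{aligned}
\frac\gamma2\int_t^{t+h}\big(|u'|^2+|w|^2\big)-C\int_t^{t+h}k^2&\le\mathcal E(t)-\mathcal E(t+h)\\
&\le|w(t)|\int_t^{t+h}|u'|+Ch\\
&\le\frac\gamma2\int_t^{t+h}|u'|^2+\frac h{2\gamma}|w(t)|^2+Ch.
\end{aligned}
$$

Thus $y=|w|^2$ satisfies the first hypothesis of Lemma 4.3 with $A=\gamma^{-2}$ and $\rho=C\mathcal M(k^2)\in L^{q/2}$. Here $\mathcal M$ is the Hardy–Littlewood maximal operator. Given $p\in(1,q/2]$, choose $\gamma$ so that $A^p<p/(p-1)$.

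If $\mathcal M(g^2)(t_0)\le C$, the second hypothesis holds for every $\nu<1$. For $\tau>0$, the weak $(1,1)$ inequality lets us cover $[\tau,T]$ by finitely many short intervals with such left endpoints. Taking $p=q/2$ gives $g\in L^q(\tau,T)$.

For $\tau=0$, also apply the lemma with $t_0=0$, $\nu=\gamma_0$ and $\frac43<p<\frac1{1-\gamma_0}$. This gives $g\in L^{q_0}(0,T)$ with $q_0=2p\in(8/3,q)$. Lemma 2.3 completes the proof. ∎

**Remark 4.4.** Condition (1.4) entered only in Step 2. If $\phi\in C([0,T];C(\overline\Omega))$ is known, that step works with $b=b_{u(t_1)}$. So for arbitrary $\kappa$, Theorems 1–3 hold for weak solutions whose bulk phase field is continuous. The constants then also depend on its modulus of continuity.

## 5. Proof of Theorem 2

Assume from now on that the mobilities are locally Lipschitz. We work on an interval $[\tau,T]$ covered by Theorem 1, so that $u\in C([\tau,T];\mathcal C)$ and $g\in L^{8/3}(\tau,T)$.

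Define $S_t:W_0'\to W\cap N^\perp$ by

$$
b_{u(t)}(S_tj,\zeta)=\langle j,\zeta\rangle\qquad(\zeta\in W).
$$

These operators are symmetric and depend norm-continuously on $t$. The quantity $\langle j,S_tj\rangle$ is uniformly comparable to $\|j\|_*^2$.

By (2.1) and Lemma 2.3, $\|u(t)\|_{1,\infty}\le Cg(t)^{2/3}$. For $z\in V\cap N^\perp$, put

$$
Y_t(z)=\|z\|_{1,2}+g(t)^{4/3}\|z\|_*.
$$

Lemma 2.2 with $\lambda=Cg(t)^{2/3}$, together with (2.1), gives for a.e. $t$

$$
\|S_tz\|_{2,6}\le CY_t(z),\quad\|S_tz\|_{1,3}\le C\|z\|_*^{3/4}Y_t(z)^{1/4},\quad\|S_tz\|_{1,6}\le C\|z\|_*^{1/2}Y_t(z)^{1/2}.\tag{5.1}
$$

For uniformly bounded $u$ and $\tilde u$, Hölder's inequality with exponents $6,2,3$ gives

$$
|(b_u-b_{\tilde u})(\xi,\zeta)|\le C\|u-\tilde u\|_{1,2}\|\xi\|_{1,2}\|\zeta\|_{1,3}.\tag{5.2}
$$

Since $\langle j,(S_r-S_t)z\rangle=(b_{u(t)}-b_{u(r)})(S_rj,S_tz)$, it follows that

$$
|\langle j,(S_r-S_t)z\rangle|\le C\|u(r)-u(t)\|_{1,2}\,\|j\|_*\,\|z\|_*^{3/4}\,Y_t(z)^{1/4}.\tag{5.3}
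$$

Let $I=[t_0,t_1]\subset[\tau,T]$ satisfy $\varepsilon:=\|g\|_{L^{8/3}(I)}\le1$. For $0<h<|I|$, put $z_h(t)=u(t+h)-u(t)$ and

$$
D(h)=\sup_{0<r\le h}\Big(\|z_r\|_{L^\infty(t_0,t_1-r;W')}+\|z_r\|_{L^2(t_0,t_1-r;V)}\Big)<\infty.
$$

Write $z=z_h(t)$, $j=f-u'$ and $\bar S=h^{-1}\int_t^{t+h}S_r\,dr$. We have $w(t)=S_tj(t)$ modulo $N$, and $\bar S'=(S_{t+h}-S_t)/h$. Therefore (2.5) gives

$$
\frac12\frac d{dt}\langle z,\bar Sz\rangle+\frac12\|z\|_{1,2}^2\le C\|z\|_*^2+\langle f(t+h)-f(t),\bar Sz\rangle+R_1+R_2+R_3,\tag{5.4}
$$

where

$$
R_1=\langle j(t+h),(S_{t+h}-\bar S)z\rangle,\quad R_2=\langle j(t),(\bar S-S_t)z\rangle,\quad R_3=\tfrac12\langle z/h,(S_{t+h}-S_t)z\rangle.
$$

We estimate the $R_i$ by (5.3). On $(t_0,t_1-h)$, the factors obey the following bounds.

- The functions $\|j(t)\|_*$, $\|j(t+h)\|_*$ and $\|z/h\|_*$ have $L^{8/3}$ norm at most $C\varepsilon$.
- For $0\le r\le h$, the functions $\|u(t+r)-u(t)\|_{1,2}$ and $\|u(t+h)-u(t+r)\|_{1,2}$ have $L^2$ norm at most $D(h)$. By Minkowski's inequality, so do their averages over $r$.
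- We have $\|z\|_*\le D(h)$, and both $Y_t(z)$ and $Y_{t+h}(z)$ have $L^2$ norm at most $2D(h)$.

Since $\frac38+\frac12+\frac18=1$, Hölder's inequality gives $\int|R_i|\le C\varepsilon D(h)^2$. Also $\int\|z\|_*^2\le\varepsilon D(h)^2$, because $g\ge1$ implies $|I|\le\varepsilon$. Finally,

$$
\|f(t+h)-f(t)\|_*\le Ck(t)\|z\|_{1,2}+C\|v(t+h)-v(t)\|_2,
$$

so the term containing $f$ contributes at most $C\varepsilon D(h)^2+ChD(h)$.

Integrate (5.4), and take the supremum over all step sizes up to $h$. This yields

$$
D(h)^2\le C\Big(\int_{t_0}^{t_0+h}g\Big)^2+C\varepsilon D(h)^2+ChD(h),
$$

with $C$ independent of $I$. If $I$ is short enough that $C\varepsilon\le1/2$, then $D(h)\le C\int_{t_0}^{t_0+h}g$. When $t_0$ is a Lebesgue point of $g$, dividing by $h$ and letting $h\to0$ gives

$$
\|u'\|_{L^\infty(I;W')}+\|u'\|_{L^2(I;V)}\le Cg(t_0).\tag{5.5}
$$

For $\tau>0$, apply this on $[\tau/2,T]$ and cover $[\tau,T]$ by finitely many such intervals. This proves the claims on $u'$. Since $\|f\|_*\le C\|v\|_2\le C$, equation (1.2) shows that $b_u(w,w)$ is bounded. Lemmas 2.1 and 2.3 give the bounds on $w$ and $u$.

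Suppose now that $u_0$ is subcritical, so that we may take $\tau=0$. For each small $r>0$, choose a Lebesgue point $t_0\in(r/2,r)$ with $g(t_0)\le Cr^{-1/q_0}$. By (5.5) and Hölder's inequality,

$$
\int_r^{2r}\|u'\|_{1,2}^{8/7}\le Cr^{\frac37-\frac8{7q_0}}.
$$

The exponent is positive because $q_0>8/3$. Summing over dyadic $r$ gives $u'\in L^{8/7}(0,T;V)$. ∎

## 6. Proof of Theorem 3

By Theorem 1, both $u_i$ belong to $C([\tau,T];\mathcal C)$, and $g:=g_1+g_2\in L^{8/3}(\tau,T)$. Let $S_t$ be the operator associated with $u_1$, and set

$$
z=u_1-u_2,\quad\zeta=S_tz,\quad X=\|z\|_*,\quad Y=\|z\|_{1,2}+g^{4/3}X,\quad\Psi=\langle z,\zeta\rangle.
$$

Then $\Psi$ is continuous and comparable to $X^2$. Also $Y\in L^2(\tau,T)$ and $\zeta\in C([\tau,T];W)$.

*Step 1: a chain rule inequality.* Let a superscript $+$ denote evaluation at $t+h$. By symmetry,

$$
\Psi^+-\Psi=\langle z^+-z,\zeta^++\zeta\rangle-\mathcal R_h,\qquad\mathcal R_h=(b_{u_1^+}-b_{u_1})(\zeta^+,\zeta).\tag{6.1}
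$$

In case (a), we have $\mathcal R_h=(u_1^+-u_1,\Theta)$, where

$$
\Theta_\Omega=\Big(\int_0^1m_\Omega'\big(\phi_1+r(\phi_1^+-\phi_1)\big)\,dr\Big)\nabla\zeta_\Omega^+\cdot\nabla\zeta_\Omega,
$$

and $\Theta_\Gamma$ is defined in the same way. Put

$$
\hat g=g+g^+,\qquad\hat X=X+X^+,\qquad\hat Y=\|z\|_{1,2}+\|z^+\|_{1,2}+\hat g^{4/3}\hat X.
$$

The integral factors in $\Theta$ are bounded and have Lipschitz constants at most $C\hat g^{2/3}$. By (5.1) and $\hat g^{2/3}\hat X^{1/2}\le\hat Y^{1/2}$,

$$
\begin{aligned}
\|\Theta\|_{1,2}&\le C\big(\hat g^{2/3}\|\zeta\|_{1,3}\|\zeta^+\|_{1,6}+\|\zeta\|_{1,3}\|\zeta^+\|_{2,6}+\|\zeta^+\|_{1,3}\|\zeta\|_{2,6}\big)\\
&\le C\hat X^{3/4}\hat Y^{5/4}.
\end{aligned}
$$

Since $L>0$, we have $W=\mathcal H^1$, so $\Theta\in W$. Hence

$$
\frac{|\mathcal R_h|}h\le C\Big(\frac1h\int_t^{t+h}g\Big)\hat X^{3/4}\hat Y^{5/4}.
$$

As $h\to0$, the right side converges in $L^1$ to a constant multiple of $gX^{3/4}Y^{5/4}$, because $\frac38+\frac58=1$.

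In case (b), (5.1) and (5.2) give

$$
\frac{|\mathcal R_h|}h\le C\Big(\frac1h\int_t^{t+h}\|u_1'\|_{1,2}\Big)X^+X^{3/4}Y^{1/4}.
$$

By Theorem 2, $u_1'\in L^{8/7}(\tau,T;V)$. Since $\frac78+\frac18=1$, the right side converges in $L^1$ to $C\|u_1'\|_{1,2}X^{7/4}Y^{1/4}$.

Put $\Lambda=g^{8/3}$ in case (a), and $\Lambda=g^{8/3}+\|u_1'\|_{1,2}^{8/7}$ in case (b). Then $\Lambda\in L^1(\tau,T)$. By Young's inequality, each of the two limits is at most $\frac14\|z\|_{1,2}^2+C\Lambda X^2$. Divide (6.1) by $h$, integrate, and let $h\to0$:

$$
\Psi(t)\le\Psi(\tau)+\int_\tau^t\Big(2\langle z',\zeta\rangle+\tfrac14\|z\|_{1,2}^2+C\Lambda X^2\Big).\tag{6.2}
$$

*Step 2: the equation for the difference.* Subtracting the two equations (1.2) and testing with $\zeta$ gives

$$
\langle z',\zeta\rangle=-(w_1-w_2,z)-(b_{u_1}-b_{u_2})(w_2,\zeta)+\langle f_1-f_2,\zeta\rangle.
$$

By (2.5), the first term on the right is at most $-\frac12\|z\|_{1,2}^2+CX^2$. By (5.1) and (5.2), the second is at most $CgX^{3/4}Y^{5/4}$. The third is at most $C(g\|z\|_{1,2}+\|v_1-v_2\|_2)X$, since $u_2$ is bounded.

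Insert these bounds into (6.2) and use Young's inequality:

$$
\Psi(t)+\frac12\int_\tau^t\|z\|_{1,2}^2\le\Psi(\tau)+C\int_\tau^t\Lambda\Psi+C\|v_1-v_2\|_{L^1(\tau,T;\mathcal L^2)}\sup_{[\tau,T]}X.
$$

Gronwall's lemma, followed by Young's inequality to absorb $\sup X$, proves (1.5). ∎

Corollary 4 follows by combining Theorem 3, for $\tau=0$, with the existence theorem quoted in Section 1.3.
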